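\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{main}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\dist}{\operatorname{dist}}

\title{The density of stochastic parameters\\ at a saddle-node bifurcation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a family of unimodal maps with negative Schwarzian derivative that unfolds a saddle-node. Homburg and Young proved that the parameters with an absolutely continuous invariant measure of maximal support have positive lower density, and upper density less than one, at the bifurcation. We prove that the density exists, and is independent of the unfolding, if the bifurcating map is real analytic or $C^3$ generic. Up to density zero, every other parameter has a periodic attractor or an absolutely continuous invariant measure of smaller support, and these two sets also have densities. For the same maps we find the first order asymptotics of the physical measure and prove the conjecture of Homburg and Young on the frequency of chaotic bursts.
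\end{abstract}

\section{Introduction}

\subsection{Background}

When a saddle-node bifurcation destroys the periodic attractor of a unimodal map, orbits alternate between long, nearly periodic phases and short bursts \cite{PM}. Three kinds of asymptotic behavior are known to have positive lower density at the bifurcation value. The work of D\'\i az, Rocha and Viana \cite{DRV} gives absolutely continuous invariant measures (a.c.i.m.'s) on small cycles of intervals. Homburg and Young found periodic attractors \cite{HY1} and, extending Jakobson's theorem \cite{J}, a.c.i.m.'s supported on the whole dynamical interval \cite{HY2}. Costa \cite{Co} has a related result for saddle-node horseshoes. On their parameter sets, Homburg and Young showed that the frequency of bursts is of order $\sqrt\ga$, where $\ga$ is the distance to the bifurcation. They conjectured that the exponent $1/2$ holds on a set of full density.

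These constructions work near well chosen parameters and leave an unknown proportion undecided. To our knowledge it has remained open whether any of the three densities exists, even for the period three bifurcation of the logistic family. Almost every map is regular or stochastic in the quadratic family \cite{L3}, in nontrivial analytic families \cite{ALM}, and in generic smooth families \cite{AM1}. But those theorems are not uniform as $\ga\to0$, and they give neither the densities nor the frequency.

We prove the regular or stochastic dichotomy for the limit family that appears as $\ga\to0$, in a form that survives perturbation. This decides all parameters outside a set of density zero.

\subsection{Assumptions and statement of main results}

Our assumptions on the family are those of \cite{HY2}. Each $f_\ga$ is a $C^3$ unimodal map of $[0,1]$ with negative Schwarzian derivative and nondegenerate critical point $c$. It sends both endpoints to the repelling fixed point $0$. The functions $f_\ga$, $Df_\ga$, $D^2f_\ga$ are $C^1$ in $\ga$. The map $f_0$ has a point $a$ of period $q$ with $Df_0^q(a)=1$, and $f_0$ is once renormalizable, that is, $q$ is its only renormalization period.

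Choose $a$ in its orbit $\mathcal O(a)$ so that its immediate basin $N$ contains $c$, and orient the interval so that $c<a$. The saddle-node is assumed to be quadratic and generically unfolded:
\[
A=\tfrac12D^2f_0^q(a)>0,\qquad B=\partial_\ga f_\ga^q(a)|_{\ga=0}>0 .
\]
Let $\mathcal S$ be the set of such maps $f_0$, with the $C^3$ topology. It is locally a Banach hypersurface, and analytic maps are dense in it.

Fix $d<a<e$ close to $a$. For small $\ga>0$ put
\[
T(\ga)=\int_d^e\frac{dx}{f^q_\ga(x)-x},
\]
and call $T(\ga)\bmod 1$ the \emph{phase}. Let $\Gamma$ be the set of $\ga>0$ for which $f_\ga$ has an a.c.i.m.\ with support $[f_\ga^2(c),f_\ga(c)]$. Let $\Gamma_r$ be the set for which it has an a.c.i.m.\ with smaller support, and $\Gamma_p$ the set for which it has a hyperbolic attracting cycle. In each case $\nu_\ga$ denotes the physical measure. Lebesgue measure is written $|\cdot|$, and densities are taken at $\ga=0$ from the right.

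Definition~\ref{typical} introduces \emph{typical} maps. This is a condition on $f_0$ alone.

\begin{main}\label{density}
Every real analytic map in $\mathcal S$ is typical, and the typical maps form a residual subset of $\mathcal S$.

If $f_0$ is typical, then $\mathbb R/\mathbb Z$ is, up to a null set, the disjoint union of three sets $\Theta,\Theta_r,\Theta_p$ of positive measure with the following property. For every unfolding of $f_0$, the sets $\Gamma,\Gamma_r,\Gamma_p$ agree up to density zero with the sets of $\ga$ whose phase lies in $\Theta,\Theta_r,\Theta_p$ respectively. In particular
\[
\lim_{\ga\searrow0}\frac{|\Gamma\cap(0,\ga)|}{\ga}=|\Theta|\in(0,1).
\]
The sets $\Gamma_r$ and $\Gamma_p$ have densities $|\Theta_r|$ and $|\Theta_p|$, and the three densities add up to one.
\end{main}

Let $\bar E$ be a small neighborhood of $\mathcal O(a)$ consisting of $q$ intervals. Let $\chi_{\bar E}(x,\ga)$ be the asymptotic frequency with which the orbit of $x$ visits $\bar E$.

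\begin{main}\label{intermittency}
Let $f_0$ be typical. There are Radon measures $\nu^*_\theta$ on $[0,1]\setminus\mathcal O(a)$, defined for almost every $\theta\in\mathbb R/\mathbb Z$, with the following property. If $\varphi$ is continuous and vanishes near $\mathcal O(a)$, then
\begin{equation}\label{law}
\frac1{\sqrt\ga}\int\varphi\,d\nu_\ga-\int\varphi\,d\nu^*_{T(\ga)}\longrightarrow0
\end{equation}
as $\ga\searrow0$ along a set of density one.

Moreover, there is a set $\Lambda$ of density one such that, for $\ga\in\Lambda$ and almost every $x$, the frequency $\chi_{\bar E}(x,\ga)$ exists and
\[
\lim_{\ga\searrow0,\ \ga\in\Lambda}\frac{\ln(1-\chi_{\bar E})}{\ln\ga}=\frac12 .
\]
If $\partial\bar E$ avoids a certain countable set and $\ga$ is uniformly distributed in $(0,\ga^*)$, then as $\ga^*\to0$ the ratio $(1-\chi_{\bar E})/\sqrt\ga$ converges in law to $\nu_\theta^*([0,1]\setminus\bar E)$, with $\theta$ uniformly distributed.
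\end{main}

The second assertion is the conjecture of \cite{HY2}. Both theorems apply to every once renormalizable saddle-node of the logistic family. We do not know whether every map in $\mathcal S$ is typical. The difficulty is that a finitely smooth limit family might be tangent to topological classes on a set of positive measure.

Sections~\ref{local} and~\ref{global} construct the limit family. Section~\ref{selection} proves a Jakobson theorem that is stable under approximation of that family. It excludes parameters along the principal nest, in the spirit of \cite{L2,MN,AM2}. Section~\ref{analytic} shows that the theorem applies near almost every nonhyperbolic phase when $f_0$ is analytic. The use of an auxiliary full family there follows an idea of \cite{ALM,AM2}, and the passage from analytic to generic maps follows \cite{AM1}. Section~\ref{proofs} proves the two theorems.

We use standard facts about negative Schwarzian derivative from \cite{MS}. An inverse branch $\psi$ has \emph{positive Schwarzian}, meaning that $|\psi'|^{-1/2}$ is concave. This property passes to limits, implies the Koebe principle, and implies that $\psi$ does not expand hyperbolic metrics of intervals. If such a $\psi$ is defined on $(x-r,x+r)$, then $|\psi''(x)/\psi'(x)|\le2/r$, and its image contains the interval of radius $r|\psi'(x)|/2$ about $\psi(x)$. We write $X\lesssim Y$ for $|X|\le CY$.

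\section{The saddle-node: local analysis}\label{local}

Write $g=f_\ga^q$ and $v(x)=g(x)-x$. The principal nest of $f_0$ starts with the interval bounded by the orientation reversing fixed point $\alpha$ and its other preimage. Each later interval is the first return domain to the preceding one that contains $c$. Since $f_0$ is once renormalizable, the nest decreases to $\bar N$. (By the minimum principle, $a$ is the only fixed point of $g$ on its lap. This also excludes $q\le2$.)

Fix consecutive intervals $V\supset V'$ far down this nest. They persist for small $\ga$, and $g:V'\to V$ has one critical point, a minimum at $c$. For $\ga>0$, orbits of $g$ leave $V'$ through the right component $F$ of $V\setminus V'$, which is a fundamental domain. Let $h_k$ be the inverse branch of $g^k$ along the lap containing $a$.

\begin{lem}\label{transit}
\emph{(a)} $T\sim\pi(AB\ga)^{-1/2}$ and $T'\sim-T/(2\ga)$. We may therefore parametrize by $T(\ga)=l+\theta$ with $l\in\mathbb N$. A dot will denote $\partial_\theta$.

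\emph{(b)} Let $y$ be near $\bar F$. As long as $x_k=h_k(y)$ stays in a fixed compact part of the lap,
\[
h_k'\asymp v(x_k),\qquad |\dot h_k|+|\dot h_k'|\lesssim h_k',\qquad \sum_k(h_k')^{2/3}\lesssim1 .
\]

\emph{(c)} There are increasing $C^2$ solutions $\Phi_-$ on $(c,a)$, and $\Phi_+$ to the right of $a$, of $\Phi\circ f_0^q=\Phi+1$. As $l\to\infty$ with $k$ and $m$ fixed,
\[
h_k\to\Phi_+^{-1}(\Phi_+-k),\qquad h_{l-m}\to\Phi_-^{-1}(\Phi_++\theta+m)
\]
in the $C^1$ topology in $(\theta,y)$.
\end{lem}

\begin{proof}
We have $v\asymp(x-a)^2+\ga$ and $v'^2\lesssim v$. Near $x=a$, $\ga=0$ we have $v\sim A(x-a)^2+B\ga$. This gives (a), since $T'=-\int\partial_\ga v/v^2$.

Put $t=\int dx/v+\frac12\log v$. Taylor's formula gives
\begin{equation}\label{abel}
t(g(x))=t(x)+1+O(v(x)),\qquad g'(x)=\frac{v(g(x))}{v(x)}\,e^{O(v(x))}.
\end{equation}
The sum of $v$ along an orbit is the distance travelled. So the errors are summable, and the iterates within $\rho$ of $a$ contribute $O(\rho+\ga)$. Hence $h_k'\asymp v(x_k)$ and $\sum(h_k')^{2/3}\lesssim\int v^{-1/3}\lesssim1$.

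For $\ga=0$ we obtain the limits $\Phi_-=\lim(t\circ g^k-k)$ and $\Phi_+=\lim(t\circ h_k+k)$, with the integral based at $d$ and at $e$ respectively. Also $\Phi_+'=\lim h_k'/v(h_k)$, and similarly for $\Phi_-$. The resulting series for $\log\Phi_\pm'$ can be differentiated termwise. Summing (\ref{abel}) along an orbit that passes $a$ gives
\[
\Phi_-(x_k)=\Phi_+(y)+T-k+o(1),
\]
together with convergence of the derivative in $y$.

Finally,
\[
\partial_\ga h_k=-h_k'\sum_{j=1}^k\frac{\partial_\ga g(x_j)}{h_{j-1}'},\qquad
\partial_\ga\log h_k'=-\sum_{j=1}^k\frac{\partial_\ga g'(x_j)+g''(x_j)\,\partial_\ga h_j}{g'(x_j)} .
\]
The first sum is $O(\int v^{-2})=O(|T'|)$. So the second is $O(k+|T'|\sum v(x_j))=O(|T'|)$, which completes (b). For $k=l-m$ the first sum is dominated by the $x_j$ near $a$, where $h_j'\sim\Phi_+'(y)v(x_j)$. It is therefore asymptotic to $-T'/\Phi_+'(y)$. Thus $\dot h_k-h_k'/\Phi_+'\to0$, as (c) requires. For fixed $k$, clearly $\dot h_k\to0$.
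\end{proof}

\section{The saddle-node: global analysis}\label{global}

\subsection{Box maps and the limit family}

A \emph{box map} on an open interval $I\ni c$ has a central branch $R=\phi^{-1}\circ f:I'\to I$, where $I'=f^{-1}(\phi(I))\ni c$, and countably many branches that are diffeomorphisms onto $I$. The inverses $\psi$ of the latter are its \emph{letters}. The letters and $\phi$ have positive Schwarzian. The domains $I'$ and $\psi(I)$ are disjoint and have full measure in $I$. Put $\xi=R(c)$.

For a word $w$ in the letters, possibly empty, let $\psi_w$ be the composition. The intervals $\psi_w(I')$ are the \emph{entry domains}. If $\xi\in\psi_w(I')$, then the first return map to $I'$ is again a box map. Its central branch is $\psi_w^{-1}\circ R$. Its letters are the $R^{-1}\circ\psi_{w'}$, two for each other entry domain in $R(I')$.

Repeating this gives a \emph{nest} of box maps $R_n$ on intervals $I_0\supset I_1\supset\cdots$. A level is \emph{central} if $w$ is empty. The nest \emph{stops} if $\xi$ lies in no entry domain. It is \emph{recurrent} if it has infinitely many noncentral levels.

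Let $\zeta$ run over the inverse branches of the first return map of $f_\ga$ to $V$, other than $g$. Define $G_{l,\theta}$ on $V$ by iterating $g$ until the orbit is outside $V'$, and then applying the first return map. Its inverse branches are the $\zeta$, and the $g^{-1}h_k\zeta$ with $\zeta(V)\subset F$. Replacing $h_k$ by the two limits in Lemma~\ref{transit}(c) defines the limit map $G_\theta=G_{\infty,\theta}$. It depends only on $f_0$ and $\theta\bmod1$. It is a real version of a Lavaurs map \cite{Do}, and corresponds to the rotated Mather invariant of \cite{HY2}.

The map $G_\theta$ is a box map when
\[
\Phi_-(g(c))\in\Phi_+(\zeta(V))+\theta+m
\]
for some $m$ and some $\zeta$ with $\zeta(V)\subset F$. These conditions define disjoint open intervals $\Omega$ that cover almost all $\theta$. As $\theta$ crosses $\Omega$, the point $G_\theta(c)$ crosses $V$ monotonically. The nest of $G_{l,\theta}$ is called the \emph{first nest}.

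The \emph{cost} $\tau\ge1$ of a branch of $G_{l,\theta}$ is the return time of its $\zeta$. Costs add under composition. One step of $G_{l,\theta}$ takes $O(l\tau)$ iterates of $f_\ga$, of which $O(\tau)$ lie outside any given neighborhood of $\mathcal O(a)$.

If the first nest of $G_\theta$ is eventually central, then $R_n$ restricts, for large $n$, to a unimodal map of $\bigcap I_m$ with negative Schwarzian. We then call $\theta$ \emph{renormalizable}. Suppose that all cycles are repelling, that $c$ is not preperiodic, and that this unimodal map has a last renormalization $u$. Then $u$ persists for nearby $\theta$ and large $l$. The \emph{second nest} starts with the first return map of $u$ to the second interval of its principal nest. It stops at once if $c$ never returns there. The word nest refers to either of the two.

\subsection{Uniform estimates}

Put $L(\psi)=\log(|I|/|\psi(I)|)$. A sequence of families of box maps, indexed by $l\le\infty$, is \emph{tame} if the following hold, locally uniformly in $\theta$ and uniformly in large $l$.
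\begin{itemize}
\item[(T1)] The letters extend with positive Schwarzian to a fixed interval $\hat I\supset\bar I$, which they map into $I$. Also $\bar I'\subset I$.
\item[(T2)] $|\dot\psi|\lesssim1$ and $|\dot\psi'/\psi'|+\tau(\psi)\lesssim L(\psi)$. Also $\sum_\psi|\psi(I)|^{1-t}\lesssim1$ for some $t>0$, and $\dot R$, $\dot R'$ are bounded.
\item[(T3)] Each branch for $l=\infty$, with the endpoints of its domain, is the $C^1$ limit in $(\theta,x)$ of corresponding branches for finite $l$.
\item[(T4)] If $f_0$ is analytic and $l=\infty$, then the functions $\psi$ and $\psi''/\psi'$ are holomorphic and uniformly bounded on a common complex neighborhood of $\{\theta\}\times\bar I$.
\end{itemize}

\begin{lem}\label{tame}
Every level of a nest is tame near each $\theta$ at which it is defined for $l=\infty$.
\end{lem}

\begin{proof}
The $\zeta$ extend to the interval preceding $V$ in the principal nest, and the extensions take values in $V\setminus V'$. Their orbits avoid a neighborhood of $c$, so they are uniformly hyperbolic by Ma\~n\'e's theorem. This gives the bounds for the $\zeta$. Lemma~\ref{transit} then gives them for the $h_k\zeta$. For (T4), recall that $\Phi_\pm$ extend to the Fatou coordinates on petals. Ma\~n\'e's theorem also gives the bounds for the first entry branches of $u$.

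Pulling back by the fold preserves the bounds. Indeed, the critical value is interior to one entry domain. If $\hat I$ is close enough to the target interval, then the images of $\hat I$ under all other entry branches keep a definite distance from the critical value. The inverse of the fold is uniformly smooth there.

It remains to pass from letters to words. By (T1), the letters uniformly contract the hyperbolic metric of $\hat I$. So words have bounded distortion on $I$, their derivatives decay exponentially in $|w|$, and $\sum_iL(\psi_i)\lesssim L(\psi_w)$. The chain rule gives the first two bounds of (T2).

Each step misses the definite hole $I'$, so $\sum_{|w|=k}|\psi_w(I)|$ decays exponentially in $k$. Also $\sum_{|w|=k}|\psi_w(I)|^{1-t}\le C^k$. H\"older's inequality gives the summability in (T2) with a smaller $t$. In particular the entry domains have full measure. In the analytic case, the contraction shows that a thin complex neighborhood of $\bar I$ is mapped into itself by all letters, for complex $\theta$ near a given real value. This gives (T4).
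\end{proof}

Fix $l\le\infty$ and a level, and let $X$ be the set of $\theta$ at which the nest stops there.

\begin{lem}\label{leaves}
Each point outside the entry domains continues to a $C^1$ function $y(\theta)$, called a leaf. It is analytic if $f_0$ is analytic and $l=\infty$. Let $\xi(\theta_0)=y(\theta_0)$. Then $X$ has measure zero near $\theta_0$ in each of the following cases:

\emph{(a)} $\dot\xi(\theta_0)\ne\dot y(\theta_0)$;

\emph{(b)} $\xi-y$ is analytic and not identically zero.
\end{lem}

\begin{proof}
The order of the entry domains $D$ does not depend on $\theta$. Put $y=\inf I+\sum|D|$, summed over the domains to the left of the point. By (T2), $\partial_\theta|D|\lesssim|D|\log(1/|D|)$. Hence $\sum_D\sup_\theta|D|^{1-t/2}<\infty$ on a small parameter interval, and the series can be differentiated. The leaf is a $C^1$ limit of endpoints of domains, so (T4) gives analyticity. For any two leaves and any $\eta>0$, H\"older's inequality gives
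\begin{equation}\label{holder}
|\dot y_1-\dot y_2|\le C_\eta|y_1-y_2|^{1-\eta}.
\end{equation}

In case (a), it follows that $\xi$ crosses all nearby leaves with relative speed bounded below. Remove finitely many domains. The parameters in $X$ for which $\xi$ lies between two consecutive removed domains form a set of diameter $\lesssim\sum\sup_\theta|D|$, summed over the $D$ in between. So the measure of $X$ near $\theta_0$ is bounded by an arbitrary tail of a convergent series.

In case (b), let $\xi-y$ vanish to order $k$, and take $\eta<1/k$. By (\ref{holder}), every other point of $X$ near $\theta_0$ satisfies (a).
\end{proof}

The same proof applies to the entry domains of $u$ at the start of a second nest.

\section{Parameter selection}\label{selection}

\subsection{Windows}

At a given level, let $b$ be the largest of the speeds of the endpoints of $I$ and $I'$ and of the numbers $\sup_I(|\dot\psi|+|I||\dot\psi'|)$, over all letters. Put $b^*=|I'|\sup_{I'}|\dot R'|$. We allow $x-c$ to be rescaled by a positive $C^1$ function of $\theta$, the same one for all later levels. In this section $\ep$ is small, and constants do not depend on the level.

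\begin{defn}
A compact interval $\omega$, on which level $n\geq1$ of a nest is defined, is a \emph{window of quality $\ep$} if there are $\la\le\ep^{12}$ and $s>0$ such that the following hold on $\omega$, with $\delta=\ep^{1/5}$.
\begin{itemize}
\item[\emph{(W1)}] $|I|\le\ep|I_{n-1}|$ and $\la^2\le|I'|/|I|\le\la$.
\item[\emph{(W2)}] The letters extend to the $\delta|I|$-neighborhood of $I$ and map it into $I$. Also $\dist(\xi,\partial I)\ge\delta|I|$.
\item[\emph{(W3)}] $s\le|\dot\xi|\le(2-\sqrt\ep)s$ and $s|\omega|\ge|I|/10$.
\item[\emph{(W4)}] $b\le\ep s$ and $b^*\le s\log(1/\la)$.
\end{itemize}
\end{defn}

We first record what follows from (W1) and (W2) alone. The entry branches of level $n-1$ are defined on $I_{n-1}$. So, by the Koebe principle, every domain at level $n$ has length $\lesssim\sqrt\ep|I|$. For the same reason there is a number $Q$ with
\begin{equation}\label{fold}
|R'(x)|\asymp Q|x-c|,\qquad R''\lesssim Q,\qquad \delta|I|\lesssim Q|I'|^2\lesssim|I| .
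\end{equation}
On $I$, words have distortion $\lesssim\delta^{-2}$ and nonlinearity $\lesssim1/(\delta|I|)$. On the middle of $I$ their distortion is bounded. In particular $|\psi'|\le1/2$ for each letter. The chain rule then gives
\begin{equation}\label{words}
|\dot\psi_w|\le2b,\qquad |I|\,|\dot\psi_w'|\lesssim b/\delta .
\end{equation}
Put $d_w=|\psi_w'(c)|$. A tilde marks quantities at the next level, whose central domain is $I''$.

\begin{lem}\label{speed}
Suppose that (W1) and (W2) hold at two consecutive levels, with $\tilde\ep=\la^{1/4}$, $\tilde\la\le\la^{100}$, $\xi\in\psi_w(I')$ and $d_w\le\la$. Then
\[
d_w(\tilde b+\tilde b^*)\le\sqrt\la\,(|\dot\xi|+b+b^*).
\]
\end{lem}

\begin{proof}
Put $\beta=|\dot\xi|+b+b^*$, so that $|\dot R|\le\beta$. By (W2) at the next level, $Q|I''|^2\gtrsim\tilde\delta d_w|I'|$. A new letter $\tilde\psi=R^{-1}\psi_{w'}$ takes values outside $I''$, so
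\[
\dot{\tilde\psi}=\frac{\dot\psi_{w'}-\dot R}{R'}\lesssim\frac{\beta}{Q|I''|}\lesssim\frac{\tilde\la}{\tilde\delta}\,\frac\beta{d_w}.
\]
The endpoints of $I''$ obey the same bound. Those of $I'$ have speed at most $b\le\la\beta/d_w$. Next,
\[
\dot{\tilde\psi}'=\bigl(\dot\psi_{w'}'-\tilde\psi'\,(\dot R'+R''\dot{\tilde\psi})\bigr)/R'.
\]
The extension of $\tilde\psi$ omits $c$, so $|\tilde\psi-c|\gtrsim\tilde\delta|I'||\tilde\psi'|$. With (\ref{fold}) and (\ref{words}) this gives $|I'||\dot{\tilde\psi}'|\lesssim\tilde\la\tilde\delta^{-2}\beta/d_w$.

For the central branch $\tilde R=\psi_w^{-1}R$ we have $\dot{\tilde R}\lesssim\beta/d_w$, $|I''||\tilde R'|\lesssim|I'|$, and
\[
\dot{\tilde R}'=\bigl(\dot R'-\tilde R'\,(\dot\psi_w'+\psi_w''\dot{\tilde R})\bigr)/\psi_w' .
\]
Hence $\tilde b^*\lesssim(\la/\delta)\beta/d_w$. Since $\delta\ge\la^{1/60}$ and $\tilde\delta=\la^{1/20}$, the lemma follows.
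\end{proof}

\subsection{Measure bounds}

\begin{prop}\label{select}
A window of quality $\ep$ contains disjoint windows of the next level, of quality $\tilde\ep=\la^{1/4}$ and with $\tilde\la\le\la^{100}$, that cover all but a proportion $O(\la^{1/20})$ of it. By iteration, the set $S(\omega)$ of parameters that lie in such windows at all later levels satisfies
\[
|S(\omega)|\ge(1-\sqrt\ep)|\omega|.
\]
\end{prop}

\begin{proof}
By (\ref{words}), the endpoints of entry domains move with speed at most $3\ep s$. By Lemma~\ref{leaves}(a), the disjoint intervals $\omega_w=\{\theta\in\omega:\xi\in\psi_w(I')\}$ cover almost all of $\omega$.

Let $\omega_w^*=\{\theta\in\omega:\xi\in\psi_w(I)\}$. This interval has length $\lesssim\delta^{-2}d_w|I|/s$. By (\ref{words}), $d_w$ varies on it by a factor $1+O(\ep\delta^{-3})$. The function $\eta_w=\psi_w^{-1}(\xi)$ satisfies
\begin{equation}\label{eta}
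\dot\eta_w=(\dot\xi-\dot\psi_w)/\psi_w'.
\end{equation}
So its speed is $\asymp s/d_w$ while it lies in the middle of $I$. This is much larger than the speed of $\partial I'$. Put $\tilde\delta=\la^{1/20}$. We make four exclusions.

(i) Discard $\omega_w$ if $\omega_w^*$ contains an endpoint of $\omega$. There are at most two such words of each length, and $d_w\le2^{-|w|}$. The loss is $O(\la|\omega|)$, even if the parameters with $\eta_w$ within $|I'|$ of $I'$ are included.

(ii) Discard $\omega_w$ if $|w|<200\log_2(1/\la)$. For words of a given length the $\omega_w^*$ are disjoint, and outside (i) we have $|\omega_w|\lesssim\la|\omega_w^*|$. The loss is $O(\la\log(1/\la)|\omega|)$.

(iii) Discard $\omega_w$ if, somewhere on it, $\eta_{w'}$ is within $2\tilde\delta|I'|$ of $I'$ for a proper initial word $w'$ of $w$. An entry domain other than $I'$ is much shorter than its distance to $I'$. So $\eta_{w'}$ is then within $3\tilde\delta|I'|$ of $\partial I'$ on all of $\omega_w$.

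(iv) From each remaining $\omega_w$, remove the parameters with $\eta_w$ within $2\tilde\delta|I'|$ of $\partial I'$.

For a word $w'$ not covered by (i), the set where $\eta_{w'}$ is within $3\tilde\delta|I'|$ of $\partial I'$ has measure $\lesssim\tilde\delta|\omega_{w'}|$. Summing over $w'$ shows that (iii) and (iv) lose $O(\tilde\delta|\omega|)$.

Let $\tilde\omega\subset\omega_w$ be a remaining interval. If $\xi\in\psi_{w'}(I)$, then $w'$ is an initial word of $w$. So (iii) and (iv) give (W2) at the next level. By (\ref{fold}),
\[
\tilde\delta d_w|I'|\lesssim Q|I''|^2\lesssim d_w|I'| .
\]
The numbers $Q$, $d_w$, $|I'|$ vary by bounded factors on $\tilde\omega$, and $d_w\le\la^{200}$. This gives (W1), with $\tilde\la$ equal to twice the maximum of $|I''|/|I'|$, and $\tilde\la\le\la^{100}$.

We have $\tilde\xi=\eta_w$. By (\ref{eta}), the distortion of $\tilde\xi$ exceeds that of $\xi$ by a factor $1+O(\ep)$. This gives (W3), with $\tilde s\asymp s/d_w$. Lemma~\ref{speed} gives (W4).
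\end{proof}

\begin{defn}\label{typical}
A phase is \emph{hyperbolic} if $G_\theta$ has a hyperbolic attracting cycle. It is \emph{selected} if it belongs to $S(\omega)$ for some window $\omega$ of the limit family. The map $f_0$ is \emph{typical} if almost every phase is hyperbolic or selected.
\end{defn}

For measurability, unions over windows are understood as essential unions.

\begin{prop}\label{robust}
Let $\theta$ be selected, with nested windows $\omega_j\to\{\theta\}$ of qualities $\ep_j\to0$. For each large $j$, the interval $\omega_j$ is a window of quality $\ep_j$ for all sufficiently large $l$.
\end{prop}

\begin{proof}
At the levels $1,\dots,j$, the conditions (W1)--(W3) were obtained with room to spare. They follow from the position of a finite piece of the critical orbit and from finitely many branches. By (T3) they hold on $\omega_j$ for large $l$. So does $d_w|\dot\xi_{i+1}|\asymp|\dot\xi_i|$ for $i<j$.

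Put $\kappa_i=(b_i+b_i^*)/|\dot\xi_i|$, computed for finite $l$. Lemma~\ref{speed} gives
\[
\kappa_{i+1}\le C\sqrt{\la_i}\,(1+\kappa_i).
\]
By tameness, $\kappa_1$ is bounded near $\theta$, independently of $l$ and $j$. Hence $\kappa_j\le2C\sqrt{\la_{j-1}}\ll\ep_j$ for large $j$. This gives (W4).
\end{proof}

\subsection{Invariant measures}

Renumber the levels so that $\omega$ is a window of level $0$.

\begin{prop}\label{measure}
If $\theta\in S(\omega)$, then $R_0$ has an ergodic invariant probability measure $\mu$ that is equivalent to Lebesgue measure on $I_0$, and the cost is $\mu$-integrable.

Suppose that $\theta\in S(\omega)$ for $l=\infty$ and for a sequence of values $l\to\infty$. Let $|\Psi_l|\lesssim\tau$, and let $\Psi_l\to\Psi_\infty$ locally uniformly on each domain of $R_0$, with $\Psi_\infty$ continuous there. Then $\int\Psi_l\,d\mu_l\to\int\Psi_\infty\,d\mu_\infty$ along the sequence.
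\end{prop}

\begin{proof}
\emph{Costs.} For a random variable $Z\ge0$, let $\|Z\|$ be the least $t$ with $\mathbb E\,e^{Z/t}\le2$. Let $M_n$ be this norm for the cost of $R_n$, under normalized Lebesgue measure on $I_n$. By (T2), $M_0$ is bounded uniformly in $l$. We use two elementary facts.
\begin{itemize}
\item Passing to a probability $P$ with $P(E)\le D(|E|/|I_n|)^{1/2}$ multiplies the norm by $O(\log2D)$. This covers bounded densities. By (\ref{fold}), it also covers the image of normalized Lebesgue measure on $I_{n+1}$ under the fold, with $D\lesssim\delta_n^{-1/2}$.
\item Suppose that the terms of a sum have conditional norm at most $t$, and that each is the last with conditional probability at least $p$. Then the sum has norm $O(t/p^2)$.
\end{itemize}
The second follows from the Cauchy--Schwarz inequality, after conditioning on the number of terms.

The central branch of $R_n$ costs at most $M_n\log(2/\la_n^2)$. After any word of level $n$, the probability of being in $I_{n+1}$ is at least $\la_n^3$. Hence $M_{n+1}\le\la_n^{-7}M_n$, and therefore $M_n\le\la_{n-1}^{-8}M_0$.

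\emph{A Markov map.} A point in state $n$ lies in $I_n$. If it lies in $I_{n+1}$, it passes to state $n+1$ without moving. Otherwise, if $n=0$, apply $R_0$ and remain in state $0$.

In the remaining case, $n\ge1$ and the point is in $I_n\setminus I_{n+1}$. Apply the fold $R_{n-1}$, and keep applying $R_{n-1}$ while the point is in the same domain as the critical orbit. After the two orbits separate, apply $R_{n-1}$ twice more and pass to state $n-1$. If, however, the point is in $I_n$ just before one of these two applications, stop there and remain in state $n$.

A branch that remains in state $n$ is a branch of $R_n$. For a branch that descends, the last application ensures that the extension in (W2) omits the critical value. So every inverse branch from state $m$ extends to the $\delta_m|I_m|$-neighborhood of $I_m$, with values in the interval of the previous state. The same is then true of compositions. Given the past, a point in state $m$ therefore has density $\lesssim\delta_m^{-2}/|I_m|$.

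The conditional probability of going up from state $n$ is at most $\la_n^{1/2}$. For $n\ge1$, the values of the fold that lead to remaining in state $n$ have relative measure $O(\la_{n-1})$ in $I_{n-1}$. So the probability of remaining is
\[
\lesssim\delta_n^{-2}(\la_{n-1}/\delta_{n-1})^{1/2}\le\la_{n-1}^{1/3}.
\]
Thus the number of steps in an excursion from state $0$ has uniformly exponential tails. Let $e_n$ be the expected number of steps made from state $n$. Upward and downward crossings are equal in number, so $e_{n+1}\le2\la_n^{1/2}e_n$. Hence $e_n\le2^n\la_{n-1}^{1/2}$.

At each application of $R_{n-1}$, the point follows the critical orbit with probability at most $1/2$. So a step from state $n\geq1$ has a cost of conditional norm at most
\[
M_{n-1}\log^C(1/\la_{n-1})\le\la_{n-1}^{-1/10}M_0 .
\]
For the steps of one excursion it follows that
\begin{equation}\label{square}
\mathbb E\sum(\text{cost})^2\lesssim M_0^2\Bigl(1+\sum_{n\ge1}2^n\la_{n-1}^{3/10}\Bigr)\lesssim M_0^2 .
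\end{equation}

\emph{Conclusion.} The first return to state $0$ is an expanding map of $I_0$ with full branches and uniformly bounded nonlinearity. It has a unique invariant density, which is ergodic, uniformly Lipschitz, and uniformly bounded away from $0$. Spreading it along the orbits of $R_0$ and normalizing gives $\mu$, by (\ref{square}).

By (T3), each branch of the return map for $l=\infty$ is a limit of branches for finite $l$. These branches have full measure, so the invariant densities converge by uniqueness. The exponential tails and (\ref{square}) make the cost of an excursion uniformly integrable. This proves the last assertion.
\end{proof}

\section{Analytic maps are typical}\label{analytic}

In this section $f=f_0$ is analytic and $l=\infty$.

\subsection{Results from the literature}

We recall the terminology of \cite[\S3]{AM2}. An \emph{$R$-map} is defined on Jordan discs $U^j\Subset U$ with disjoint closures. It maps $U^0\ni c$ onto the Jordan disc $U$ as a double cover branched at $c$, and it maps the other $U^j$ conformally onto $U$.

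A holomorphic family of $R$-maps over a Jordan disc $\Delta$ is \emph{full} if two conditions hold. First, the boundaries move holomorphically, respecting the dynamics, and the motion of $\partial U$ extends to $\bar\Delta$. Second, as the parameter runs around $\partial\Delta$, the critical value stays on $\partial U$ and winds once around it. The critical value then meets each leaf of the motion in $U$ exactly once. Each sequence of words determines a \emph{chain} of full families $R_i$ on discs $U_i$, with $U_{i+1}=U_i^0$, over parameter discs $\Delta_{i+1}\Subset\Delta_i$.

\begin{theorem}\label{known}
\emph{(a) (Shen \cite{Sh}.)} For a nonrenormalizable $C^3$ unimodal map with a recurrent quadratic critical point, the ratios of consecutive lengths in the principal nest have lower limit zero.

\emph{(b) (Lyubich \cite{L1,L2}, in the form of \cite[\S4]{AM2}.)} Consider a full family in which the motion of $U\setminus \bar U^0$ has bounded dilatation and the modulus of this annulus is bounded below. Let a chain have infinitely many noncentral levels $i_k-1$. Then the moduli of $\Delta_{i_k}\setminus\bar\Delta_{i_k+1}$ tend to infinity. So do the moduli of $U_{i_k}\setminus\bar U_{i_k+1}$ at the common parameter.

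\emph{(c) (Avila, Lyubich and de Melo \cite{ALM}.)} In an analytic family of unimodal maps with negative Schwarzian and quadratic critical point, each infinitely renormalizable topological class is locally the zero set of an analytic function. Unless the family lies in one such class, its infinitely renormalizable parameters have measure zero.
\end{theorem}

\subsection{Complex extensions}

\begin{lem}\label{decay}
A recurrent nest satisfies $\liminf|I_{n+1}|/|I_n|=0$.
\end{lem}

\begin{proof}
For a second nest this is Theorem~\ref{known}(a). Consider the first nest. Pullbacks of $V$ that contain $c$ are nested, and passing to the central return domain preserves inclusion. So it suffices to find such pullbacks $P$, with central return domains $P'$, for which $|P'|/|P|\to0$.

Suppose that the critical orbit visits only finitely many domains of $G_\theta$. Choose a smooth function $\Xi$ with positive derivative that equals $\Phi_-$ to the left of a tiny neighborhood of $a$, and equals $\Phi_++\theta+M$ to its right. Here $M$ is a large integer. Modify $f$ near $a$ so that $f^q=\Xi^{-1}(\Xi+1)$ there. The result is a smooth unimodal map that induces the same branches on the visited domains. Its return times to the $I_n$ are unbounded, so it is nonrenormalizable. It has no wandering interval, so $c$ is recurrent. Its principal nest interlaces with the $I_n$, and Theorem~\ref{known}(a) applies.

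Suppose now that infinitely many domains are visited. Let $k$ be the time of the first visit to a noncentral domain $J$. The pullbacks of $J$ at the times $1,\dots,k$ omit $c$. Hence on the pullback $P\ni c$, the map $G_\theta^{k+1}$ is $f$ followed by a diffeomorphism onto $V$. Also $c$ does not return to $P$ before time $k+1$.

Let $\varrho(P)$ be the supremum of the hyperbolic lengths in $V$ of the first entry domains to $P$. It is bounded, by (T1). The interval $G_\theta^{k+1}(P')$ lies in one of these domains. So $P'$ has hyperbolic length $\lesssim\sqrt{\varrho(P)}$ in $P$. First entry branches to $P'$ extend to $P$. Therefore $\varrho(P')\le\rho\,\varrho(P)$ for a fixed $\rho<1$. Choose a sequence of such intervals $P$, each inside the preceding $P'$. Then $\varrho(P)\to0$, and so $|P'|/|P|\to0$.
\end{proof}

The next lemma serves the same purpose as the almost Schwarz inclusion of de Faria and de Melo \cite{FM}.

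\begin{lem}\label{koebe}
There is $\kappa>0$ such that every inverse branch $\phi$ of the limit dynamics that is defined on $(y-r,y+r)$ extends univalently to the complex disc $B(y,\kappa r)$, with $|\phi''/\phi'|\le3/r$ there.
\end{lem}

\begin{proof}
The limit family does not depend on the unfolding, so we may take an analytic one. By normality, it suffices to treat $\phi=u_n\cdots u_1$, where the $u_j$ are local inverses of $f_\ga$. Put $\phi_j=u_j\cdots u_1$ and $r_j=|\phi_j(y)-f_\ga(c)|$. Since the image of $\phi_j$ omits $f_\ga(c)$, we have $r|\phi_j'(y)|\le2r_j$.

On the real line, the Schwarzian $Su_j$ is comparable to the inverse square of the distance to $f_\ga(c)$. So on the middle half of the interval,
\[
S\phi\gtrsim\Sigma:=\sum_{j<n}\phi_j'(y)^2/r_j^2 .
\]
The positive function $Z=|\phi'|^{-1/2}$ solves $Z''=-\frac12(S\phi)Z$. Sturm's comparison theorem gives $\Sigma\lesssim r^{-2}$.

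Suppose inductively that $|\phi_j'|\le2|\phi_j'(y)|$ on $B(y,\kappa r)$ for $j<k$. Then $\phi_j$ maps this disc into $B(\phi_j(y),4\kappa r_j)$. There $u_{j+1}$ is holomorphic and $Su_{j+1}\lesssim r_j^{-2}$. So $\phi_k$ is holomorphic on the disc, and $S\phi_k\lesssim r^{-2}$. Its nonlinearity $\mathcal N$ solves $\mathcal N'=S\phi_k+\mathcal N^2/2$, with $|\mathcal N(y)|\le2/r$. For small $\kappa$ we get $|\mathcal N|\le3/r$. This closes the induction and gives univalence.
\end{proof}

\begin{lem}\label{family}
Let $\theta_0$ have a recurrent nest. There are a complex disc $\Delta$ about $\theta_0$ and a holomorphic family of $R$-maps $R_{\theta,\sigma}$, $\theta\in\Delta$, with the following properties. For real $\theta$, the map $R_{\theta,0}$ extends a fixed level of the nest. For each $\theta\in\Delta$, the family in $\sigma$ is full and satisfies the hypotheses of Theorem~\ref{known}(b).
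\end{lem}

\begin{proof}
Choose $n$ by Lemma~\ref{decay}, and let $o(1)$ refer to $|I_{n+1}|/|I_n|\to0$. Let $\phi$ run over the inverse branches of first entry to $I_{n+1}$. Under the map that starts the nest, each is a composition of one word from each level up to $n$. So each is defined on $I_n$.

By (T4), $\phi$ and $\phi''/\phi'$ are uniformly bounded on a small bidisc about $(\theta_0,c)$. By Lemma~\ref{koebe}, for real $\theta$ they are uniformly bounded on a disc about $c$ of radius comparable to $|I_n|$. Apply the two constants theorem to their Taylor coefficients at $c$. It shows that they are uniformly bounded on half that disc for complex $\theta$ near $\theta_0$. Taking $\Delta$ small, all $\phi$ are uniformly close to their values at $\theta_0$, and are $o(1)$-close to affine maps on $B(c,10|I_{n+1}|)$.

Let $y=f(\partial I_{n+1})$. At $\theta_0$, let $Y$ be the round disc with center $f(c)$ whose boundary passes through $y$. Let $U\ni c$ be its preimage under $f$. The orbit of $y$ never enters $I_n$, so $y\notin\phi(I_n)$. Hence each disc $\phi(\bar U)$ has diameter $o(1)$ times its distance to $y$. In particular the discs near $y$ lie in a thin double cone about the real axis, with vertex $y$.

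The point $y$ is eventually mapped to a repelling periodic point. Transport the linearizing coordinate $z$ of that point to $y$. The discs near $y$ are the images, under powers of the linear map, of the discs that meet one fundamental annulus. The linear maps for different $\theta$ are conjugate by a holomorphic motion $z\mapsto z|z|^{\beta(\theta)}$. Move $\partial Y$ by this motion near $y$, and cut the motion off away from $y$. Put $U_\theta=f^{-1}(Y_\theta)$.

For small $\Delta$, the discs in the fundamental annulus stay in a cone of angle $1/10$. So all discs near $y$ stay in the image of that cone under the motion. It follows that $\phi_\theta(\bar U_\theta)\subset Y_\theta$ if the real domain of $\phi$ meets $f(I_{n+1})$. The discs whose real domains lie on the other side of $y$ miss $\bar Y_\theta$.

The discs are pairwise disjoint. To see this, note that the orbit of a point in one of them does not depend on the disc. One iterates $f$, and if the orbit tends to $\mathcal O(a)$, one continues with the orbit on which $\Phi_+=\Phi_--\theta\bmod1$. (For a second nest one simply iterates $u$.) Suppose that two different discs meet, and follow a common point until one of the discs arrives at $\bar U_\theta$. We obtain another disc that meets $\bar U_\theta$. Its image under $f$ meets $\bar Y_\theta$ and has its real domain beyond $y$, a contradiction.

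Let $W$ be the disc that contains $f(c)$. For $\sigma\in W-f(c)$ put
\[
f^\sigma=y+\Bigl(1+\frac{\sigma}{f(c)-y}\Bigr)(f-y).
\]
The factor is $1+o(1)$. So $f^\sigma(U_\theta)$ still contains all discs whose real domains meet $f(I_{n+1})$. Define $R_{\theta,\sigma}=\phi_\theta^{-1}\circ f^\sigma$ on the preimages of these discs. The critical value of $f^\sigma$ is $f(c)+\sigma$. Hence the critical value of $R_{\theta,\sigma}$ is a conformal map of $\sigma$ onto $U_\theta$, and the family is full.

For fixed $\theta$, the boundary of $f^\sigma(U_\theta)$ and the fixed discs move holomorphically over a larger $\sigma$-disc. Extend this motion to the plane by the $\la$-lemma, and lift it by $f^\sigma$ outside $W$. This gives bounded dilatation. The modulus is bounded below because $W$ is small.
\end{proof}

Fix a sequence $\underline w$ of words, infinitely many of them nonempty. For each $\theta\in\Delta$, Theorem~\ref{known}(b) shows that the $\sigma$-discs of the corresponding chain shrink to a point $\sigma_{\underline w}(\theta)$. The $i$th disc contains a unique solution $\sigma_i(\theta)$ of $R_i(c)=c$, and this solution is simple. So the $\sigma_i$ are bounded holomorphic functions, and their limit $\sigma_{\underline w}$ is holomorphic. Different sequences give disjoint graphs. A real $\theta$ has the sequence $\underline w$ exactly when $\sigma_{\underline w}(\theta)=0$.

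\subsection{Transversality}

\begin{lem}\label{ae}
Almost every phase $\theta_0$ is hyperbolic, or has a recurrent nest and is a simple zero of the corresponding function $\sigma_{\underline w}$.
\end{lem}

\begin{proof}
A compact subset of the open interval $\Omega$ that is locally the zero set of an analytic function is finite, because its interior is both open and closed. We apply this twice.

The \emph{itinerary} of $\theta\in\Omega$ records the position of the critical orbit relative to $c$ and to the domains of $G_\theta$, for as long as the orbit is defined. It is periodic exactly when there is a nonrepelling cycle. Consider the class of all $\theta\in\Omega$ with a given nonperiodic itinerary.

This class stays away from $\partial\Omega$, where $G_\theta(c)\to\partial V$. It is also closed. Indeed, at a limit parameter the orbit cannot reach the boundary of its prescribed domain, since the next iterate would lie on $\partial V$. Nor can it reach $c$, since nearby maps would have attracting cycles.

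The class is locally given by an analytic equation. If $c$ is preperiodic, the equation says that an iterate of $c$ equals the continuation of a repelling periodic point. If the nest stops, it is $\xi=y$ for a leaf $y$. If the nest is recurrent, it is $\sigma_{\underline w}=0$. In the infinitely renormalizable case we use Theorem~\ref{known}(c). So each class is finite.

Next consider the set of $\theta$ with a neutral cycle of period $p$ through prescribed domains. Such a cycle attracts $c$, so this set is compact for the same reasons. By negative Schwarzian, the roots of $G_\theta^{2p}(x)=x$ have multiplicity at most three. The set is thus locally the zero set of the discriminant of a Weierstrass polynomial of degree at most three, whose multiple roots are necessarily real. So this set is finite too.

It follows that only countably many phases have a neutral cycle or a nonhyperbolic map with preperiodic critical point. Infinitely renormalizable phases form a null set by Theorem~\ref{known}(c). Phases whose nest stops form a null set by Lemma~\ref{leaves}(b).

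Finally we use a standard property of laminations (compare \cite{ALM}). Let $\sigma_{\underline w}$ vanish at $\theta_1$. Its zero is isolated. Let $\sigma_{\underline w'}$ vanish at a nearby point $\theta\neq\theta_1$. The difference $D=\sigma_{\underline w'}-\sigma_{\underline w}$ is bounded and has no zeros, so $D'\lesssim|D|\log(1/|D|)$. At $\theta$ we have $D=-\sigma_{\underline w}$, and this bound is $o(|\sigma_{\underline w}'(\theta)|)$ as $\theta\to\theta_1$. Hence $\sigma_{\underline w'}'(\theta)\ne0$. So multiple zeros are isolated. Countably many families from Lemma~\ref{family} cover all recurrent phases, and the lemma follows.
\end{proof}

\begin{lem}\label{windows}
Let $\theta_0$ be a simple zero of $\sigma_{\underline w}$. Then there are windows $\omega$, of arbitrarily small length and quality, with $\dist(\theta_0,\omega)\le200|\omega|$.
\end{lem}

\begin{proof}
\emph{A chain in $\theta$.} Take a small circle about $\theta_0$ on which $\sigma_{\underline w}\neq0$. Let $\Delta_i$ be the set of $\theta$ inside it for which $\sigma=0$ lies in the $i$th $\sigma$-disc. By compactness, $\bar\Delta_i$ misses the circle for large $i$. On $\partial\Delta_i$ the critical value of $R_i$ lies on $\partial U_i$. By Hurwitz's theorem $\sigma_i$ has exactly one zero inside the circle, and it is simple. So $R_i(c)=c$ has exactly one solution in $\Delta_i$, and it is simple.

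By the argument principle, as in \cite[\S3]{L2}, the families $R_{i,\theta}$ over $\Delta_i$ form a chain of full families from some level on. The hypotheses of Theorem~\ref{known}(b) hold because $\Delta_i\Subset\Delta_{i-1}$.

Take $i=i_k+1$, and let $o(1)$ refer to $k\to\infty$. Drop the index $i$. Let $H_\theta$ be a real symmetric holomorphic motion of $\bar U$ over $\Delta$, based at $\theta_0$, that fixes $c$ and commutes with the words. Let $\Pi(z)$ be the parameter at which $\xi$ meets the leaf through $z$. Then $\Pi:U\to\Delta$ is a homeomorphism.

By Theorem~\ref{known}(b), all $U^j$ have hyperbolic diameter $o(1)$ in $U$. The motion of their boundaries extends to $U\setminus U^0$ as the lift of a motion over $\Delta_{i-1}$, and this extension has dilatation $1+o(1)$. A set of hyperbolic diameter $o(1)$, together with the $U^j$ that meet it, is surrounded by an annulus of large modulus in $U\setminus\bar U^0$. Hence $\Pi$ maps such a set to a set of hyperbolic diameter $o(1)$ in $\Delta$. (This is the argument of \cite[\S3.4]{AM2}.) For $\theta$ at hyperbolic distance $o(1)$ from $\theta_0$, the map $H_\theta$ has a $(1+o(1))$-quasiconformal extension to the plane.

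\emph{The window.} Move $c$ to $0$, and rescale holomorphically in $\theta$ so that the right endpoint of $I'$ is $1$. Then $H_\theta=\mathrm{id}+o(1)$ on bounded sets, and bounded sets have hyperbolic diameter $o(1)$ in $U$. Let $w$ be the shortest word with $\psi_w^{-1}(\xi)\in[-100,100]$ at $\theta_0$. Put $\eta(\theta)=\psi_w^{-1}(\xi)$.

We have $\eta(\Pi\psi_w(z))=z+o(1)$ on bounded sets. So $\eta$ maps a neighborhood of $\theta_0$ univalently onto a disc $B(0,M)$, where $M\to\infty$. By Koebe's theorem, $\eta$ is asymptotically affine where $|\eta|\le101$. Let $\omega$ be the real interval $|\eta|\le1/2$. It satisfies the distance claim. On $\omega$ the next level is defined, and its critical value is $\eta$. So (W3) holds.

\emph{The letters.} Let $w'\ne w$ be a word in real letters. We claim that $\xi\notin\psi_{w'}(B(0,10))$ when $|\eta|<0.9$. Since $H_\theta$ commutes with words, it suffices to show that $\psi_w(B(0,0.95))$ and $\psi_{w'}(B(0,11))$ are disjoint at $\theta_0$.

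This is clear if neither word begins the other. Otherwise cancel the common part, leaving a nonempty word $w''$. The set $\psi_{w''}(B(0,101))$ has diameter $o(1)$ times its distance to $I'$, because $\psi_{w''}(U)$ misses $I'$. If $w'=ww''$, this set therefore misses $B(0,0.95)$. If $w=w'w''$, it contains a real point outside $[-100,100]$, by the minimality of $w$, and so it misses $B(0,11)$. This proves the claim, and with it (W2).

Write $R=\phi^{-1}\circ f$. The letters $f^{-1}\phi\psi_{w'}$ of the next level are now holomorphic on the bidisc $|\eta|<0.9$, $|z|<10$. At $\theta_0$, the sets $\phi\psi_{w'}(B(0,11))$ and $\phi\psi_w(B(0,11))$ have diameter $o(|f(I')|)$. The motion $\phi_\theta H_\theta\phi_{\theta_0}^{-1}$ is asymptotically conformal, so it changes bounded ratios of differences by $o(1)$. Taking square roots, each letter is within $o(1)$ of a constant on the bidisc, uniformly over the letters. The same holds for the endpoints of $I'$ and $I''$. Cauchy's estimates give $b=o(s)$ at the next level.

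\emph{The central branch.} It has the form $E_1(\eta,Q(\eta)z^2E_2(\eta,z))$. Here $E_1$ and $E_2$ are holomorphic and bounded on bidiscs of definite size, and $E_1(\eta,x)=\eta+x+o(1)$, $E_2=1+o(1)$. The function $Q$ is holomorphic and $|Q|\to\infty$ on $|\eta|<M$, if $M$ grows slowly enough. Harnack's inequality gives $\partial_\eta\log Q=o(\log|Q|)$ on $\omega$. Since $|I''|\asymp|Q|^{-1/2}$, this gives (W1). It also gives $b^*\lesssim s(1+o(\log|Q|))$, which completes (W4).
\end{proof}

\begin{prop}\label{antyp}
Every analytic map in $\mathcal S$ is typical.
\end{prop}

\begin{proof}
By Lemmas~\ref{ae} and~\ref{windows} and Proposition~\ref{select}, the selected phases have positive upper density at almost every nonhyperbolic phase. By the Lebesgue density theorem, almost every such phase is selected.
\end{proof}

\section{Densities and intermittency}\label{proofs}

\subsection{Proof of Theorem~\ref{density}}

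Let $f_0$ be typical. Let $\Theta_p$ be the set of hyperbolic phases. Let $\Theta$ and $\Theta_r$ be the sets of phases selected in a first and in a second nest respectively.

Suppose that $\theta\in S(\omega)$ for some finite $l$. A step of the induced map takes $O(l\tau)$ iterates of $f_\ga$. So the measure $\mu$ of Proposition~\ref{measure} spreads to an ergodic a.c.i.m.\ $\nu_\ga$. Almost every point enters $I_0$, so $\nu_\ga$ is the physical measure.

In a first nest, the return times of $c$ are unbounded, so $f_\ga$ is not renormalizable. The support then contains an interval whose iterates cover $[f_\ga^2(c),f_\ga(c)]$, and $\ga\in\Gamma$. In a second nest, the support lies in the cycle of a restrictive interval inside $V$. This cycle misses $\alpha$, so $\ga\in\Gamma_r$.

Let $\Gamma^l$ be the set of $\theta\in[0,1]$ whose parameter, given by $T(\ga)=l+\theta$, is in $\Gamma$. By Propositions~\ref{select} and~\ref{robust}, almost every $\theta\in\Theta$ lies in arbitrarily small intervals $\omega$, of arbitrarily small quality $\ep$, such that
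\[
\liminf_{l\to\infty}|\Gamma^l\cap\omega|\ge(1-\sqrt\ep)|\omega|.
\]
Vitali's covering theorem gives $|\Theta\setminus\Gamma^l|\to0$. The same argument applies to $\Theta_r$. For $\Theta_p$ the corresponding statement follows from (T3), since hyperbolic attracting cycles persist.

The three parameter sets are disjoint, and the three sets of phases have total measure one. So all three symmetric differences tend to zero in measure. By Lemma~\ref{transit}(a), the interval $l\le T\le l+1$ has length $o(\ga)$, and the distortion of $T$ on it tends to one. This gives the statements on densities. They are positive by \cite{HY2}, \cite{DRV} and \cite{HY1}.

Analytic maps are typical by Proposition~\ref{antyp}. It remains to prove genericity. Let $f^{(j)}\to f_0$ in $\mathcal S$, with $f_0$ analytic. The estimates (\ref{abel}) hold uniformly in $j$, so the functions $\Phi_\pm$ converge in $C^1$ on compact sets. The proof of Lemma~\ref{tame} shows that the limit families of the $f^{(j)}$ form a tame sequence, with $j$ in the role of $l$.

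The argument above applies to this sequence. It shows that the measure of the hyperbolic or selected phases of $f^{(j)}$ tends to one. So, for each $k$, the set of maps for which this measure exceeds $1-1/k$ contains a neighborhood of every analytic map. The intersection over $k$ is residual and consists of typical maps. \qed

\subsection{Proof of Theorem~\ref{intermittency}}

For a hyperbolic or selected phase, let $\mu_\theta$ be the physical measure of $G_\theta$. In the selected case it is obtained by spreading the measure of Proposition~\ref{measure}. It charges the central domain, so $\mu_\theta(N)>0$.

Let $S_l\varphi(x)$ be the sum of $\varphi$ along the orbit of $f_\ga$ from $x$ to $G_{l,\theta}(x)$. Let $n_l(x)$ be the number of terms. Then $S_l\varphi\lesssim\tau$ and $n_l/l\lesssim\tau$. By Lemma~\ref{transit}(c), locally uniformly on each domain, $S_l\varphi$ converges to a continuous function $S\varphi$, and $n_l/l\to q\,1_N$. Define
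\[
\int\varphi\,d\nu_\theta^*=\frac{\sqrt{AB}}{\pi q\,\mu_\theta(N)}\int S\varphi\,d\mu_\theta .
\]
If $\mu_{l,\theta}$ is the physical measure of $G_{l,\theta}$, then
\[
\int\varphi\,d\nu_\ga=\frac{\int S_l\varphi\,d\mu_{l,\theta}}{\int n_l\,d\mu_{l,\theta}},\qquad l\sqrt\ga\to\frac{\pi}{\sqrt{AB}} .
\]

At a hyperbolic phase, the attracting cycle converges, and (\ref{law}) holds as $l\to\infty$. Now take a window from Proposition~\ref{robust}, and a phase selected in it for $l=\infty$. Apply Proposition~\ref{measure} to the sums of $S_l\varphi$ and of $n_l/l$ over one return to the window's level. It gives (\ref{law}) along those $l$ for which the phase is also selected.

For each large $l$, the phases selected both for $l$ and for $\infty$ fill a proportion at least $1-2\sqrt\ep$ of the window. By dominated convergence and Vitali's theorem, the left side of (\ref{law}) tends to zero in measure in $\theta$ as $l\to\infty$. As in the previous proof, it then tends to zero along a set of density one.

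For the parameters under consideration, the frequency $\chi_{\bar E}$ exists for almost every $x$. For an a.c.i.m.\ this is Birkhoff's theorem. For an attracting cycle it holds because, along each residue class modulo twice the period, orbits converge monotonically.

Since $\bar E$ is small, we can choose continuous functions $0\le\varphi_1\le1-1_{\bar E}\le\varphi_2$ that vanish near $\mathcal O(a)$, with $\varphi_1=1$ near $\bar F$. Each step of $G_\theta$ that starts in $N$ passes through $F$. Hence
\[
\frac{\sqrt{AB}}{\pi q}\le\int\varphi_1\,d\nu^*_\theta\le\int\varphi_2\,d\nu_\theta^*<\infty
\]
for almost every $\theta$. Let $\Lambda$ be a set of density one along which (\ref{law}) holds for $\varphi_1$ and $\varphi_2$, and on which $\int\varphi_2\,d\nu^*_{T(\ga)}\le\log(1/\ga)$. On $\Lambda$ we have
\[
\sqrt\ga\lesssim1-\chi_{\bar E}\lesssim\sqrt\ga\,\log(1/\ga),
\]
which proves the conjectured limit.

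Only countably many points can be atoms of $\nu_\theta^*$ for a set of phases of positive measure. Suppose that $\partial\bar E$ avoids these points. Then $\varphi_1$ and $\varphi_2$ can be chosen so that the difference of their $\nu_\theta^*$-integrals is arbitrarily small in measure. So (\ref{law}) extends to $1-\chi_{\bar E}$. The phase is asymptotically uniformly distributed, by Lemma~\ref{transit}(a), and the convergence in law follows. \qed

\begin{thebibliography}{99}
\bibitem{ALM} A. Avila, M. Lyubich, W. de Melo, Regular or stochastic dynamics in real analytic families of unimodal maps, \emph{Invent. Math.} 154 (2003), 451--550.
\bibitem{AM1} A. Avila, C. G. Moreira, Statistical properties of unimodal maps: smooth families with negative Schwarzian derivative, \emph{Ast\'erisque} 286 (2003), 81--118.
\bibitem{AM2} A. Avila, C. G. Moreira, Phase-parameter relation and sharp statistical properties for general families of unimodal maps, \emph{Contemp. Math.} 389 (2005), 1--42; arXiv:math/0306156.
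\bibitem{Co} M. J. Costa, Chaotic behaviour of one-dimensional saddle-node horseshoes, \emph{Discrete Contin. Dyn. Syst.} 9 (2003), 505--548.
\bibitem{DRV} L. J. D\'\i az, J. Rocha, M. Viana, Strange attractors in saddle-node cycles: prevalence and globality, \emph{Invent. Math.} 125 (1996), 37--74.
\bibitem{Do} A. Douady, Does a Julia set depend continuously on the polynomial?, \emph{Proc. Sympos. Appl. Math.} 49 (1994), 91--138.
\bibitem{FM} E. de Faria, W. de Melo, Rigidity of critical circle mappings II, \emph{J. Amer. Math. Soc.} 13 (2000), 343--370.
\bibitem{HY1} A. J. Homburg, T. Young, Intermittency in families of unimodal maps, \emph{Ergodic Theory Dynam. Systems} 22 (2002), 203--225.
\bibitem{HY2} A. J. Homburg, T. Young, Jakobson's Theorem near saddle-node bifurcations, arXiv:math/0105249; published as Intermittency and Jakobson's theorem near saddle-node bifurcations, \emph{Discrete Contin. Dyn. Syst.} 17 (2007), 21--58.
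\bibitem{J} M. Jakobson, Absolutely continuous invariant measures for one-parameter families of one-dimensional maps, \emph{Comm. Math. Phys.} 81 (1981), 39--88.
\bibitem{L1} M. Lyubich, Dynamics of quadratic polynomials, I--II, \emph{Acta Math.} 178 (1997), 185--297.
\bibitem{L2} M. Lyubich, Dynamics of quadratic polynomials, III: Parapuzzle and SBR measures, \emph{Ast\'erisque} 261 (2000), 173--200.
\bibitem{L3} M. Lyubich, Almost every real quadratic map is either regular or stochastic, \emph{Ann. of Math.} 156 (2002), 1--78.
\bibitem{MN} M. Martens, T. Nowicki, Invariant measures for typical quadratic maps, \emph{Ast\'erisque} 261 (2000), 239--252.
\bibitem{MS} W. de Melo, S. van Strien, \emph{One-dimensional dynamics}, Springer, 1993.
\bibitem{PM} Y. Pomeau, P. Manneville, Intermittent transition to turbulence in dissipative dynamical systems, \emph{Comm. Math. Phys.} 74 (1980), 189--197.
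\bibitem{Sh} W. Shen, Decay of geometry for unimodal maps: an elementary proof, \emph{Ann. of Math.} 163 (2006), 383--404.
\end{thebibliography}

\end{document}
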